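# A Convergence Barrier for Conservative, Entropy-Dissipative Schemes in Ideal Magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper establishes a barrier theorem for shock-capturing schemes in ideal magnetohydrodynamics (MHD). Consider a weak rotational discontinuity that reverses the transverse magnetic field. We prove that no conservative, entropy-dissipative scheme converges to this solution, provided the scheme keeps planar flows planar and obeys a mild maximum-norm bound. The order of accuracy and the time discretization are arbitrary, physical viscosity and resistivity are included, and neither a total variation bound nor compactness is assumed. It follows that the non-uniform convergence observed by Torrilhon is unavoidable in this class. It also follows that no such scheme converges for all consistent discretizations of the data, whichever weak solution is declared correct. We then identify what stable first-order schemes compute instead. For planar data of small amplitude, and however fast the mesh is refined, they all select the Kruzhkov solution of one cubic conservation law. For a field reversal, this is a compound wave of the kind found by Brio and Wu. Both proofs rest on a maximum principle for primitives of relative entropies.

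## 1. Introduction

Much of what is known about nonlinear plasma flows comes from numerical solutions of the ideal MHD equations. Great effort has therefore gone into schemes that inherit the structure of these equations. The connection between positivity of the pressure and the divergence-free constraint was analyzed in [27]. Dao, Nazarov, and Tomas [11] separated the two requirements by operator splitting. On that basis, Pang and Wu [22] constructed a positivity-preserving constrained transport (PPCT) scheme. More recent methods add discrete entropy inequalities [9, 14, 28]. The purpose of these properties is to make a scheme converge to the right solution, and it is natural to ask whether they do.

Numerical evidence has long suggested an obstacle, already in one dimension, where the divergence-free constraint is trivial. The classical, or *regular*, Riemann solutions reverse the transverse field only through rotational discontinuities. Brio and Wu [8] computed instead an intermediate shock attached to a rarefaction. Their Riemann problem has a regular solution and uncountably many others, and Takahashi and Yamada [24] asked why simulations always find this compound wave. Torrilhon [25] observed that, for nearly planar data, standard schemes approach the compound wave until the mesh is very fine. High-order methods behave similarly [26]. Falle and Komissarov [15] explained these observations by counting characteristics in the planar system. They also showed numerically that a thin non-planar initial layer, or a modified Glimm scheme, restores the regular solution; see also [4].

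Rigorous results cover only special approximations. Freistühler [16] analyzed the discrepancy between stable and vanishing viscosity solutions for a model system. For small planar data, the total variation estimates of Bianchini and Bressan [6] determine the limit of the identity viscosity, and those of Bianchini [5] treat the semi-discrete upwind scheme. Such estimates can fail even for the Godunov scheme [1]. Moreover, high-order entropy stable schemes can produce nonclassical shocks [18], so the answer for one viscosity does not transfer to others. To our knowledge, it has remained open whether a better dissipative scheme could avoid the obstacle.

The aim of this paper is to show that it cannot. The main contributions are as follows.

- We prove that no dissipative approximation with planar values in a prescribed neighborhood converges to a weak field reversal (Theorem 3.4). When the Alfvén speed exceeds the sound speed, this neighborhood is a fixed ball, independent of the strength of the wave.
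- We deduce that convergence is never uniform for nearly planar data. We also obtain two discretizations of the same Riemann datum whose numerical solutions stay apart (Corollary 3.5). The latter conclusion involves no opinion on which shocks are physical.
- We extend the barrier to reversals of any strength, under the stronger assumption that the numerical layer stays near a curve in state space (Theorem 3.8).
- We prove that stable first-order schemes select the compound wave in the small-amplitude limit, independently of their viscosity matrices (Theorem 4.2). This addresses the question of [24] for weak waves.

The maximum-norm bounds are hypotheses. The barrier says that such a bound and convergence to the regular solution cannot both hold. The Brio–Wu datum itself is not weak and is covered only by Theorem 3.8.

Our main tool is the flux of an entropy on its zero level set. This quantity comes from the theory of $a$-contraction [17, 19], where it is used to prove stability of shocks. Here we use it in a maximum principle to exclude a discontinuity. Section 4 combines it with half-relaxed limits [3] and perturbed test functions [13]. The cubic law obtained there is the planar Cohen–Kulsrud equation [10]. For rigorous weakly nonlinear limits of exact solutions, see [12].

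Section 2 introduces the equations and the class of approximations. Section 3 proves the barrier, and Section 4 proves the selection theorem. Section 5 gives examples, and Section 6 contains concluding remarks.

## 2. Ideal MHD Equations and Dissipative Approximations

### 2.1. Rotational Discontinuities

For flows depending only on $(x,t)$, the normal magnetic field is a constant $a>0$. Let $u$ be the normal velocity, and let $\mathbf w,\mathbf b\in\mathbb R^2$ be the transverse velocity and field. The equations are

$$
U_t+f(U)_x=0,\qquad U=(\rho,\rho u,\rho\mathbf w,\mathbf b,E),\tag{2.1}
$$

$$
f(U)=\Big(\rho u,\ \rho u^2+p+\tfrac12|\mathbf b|^2,\ \rho u\mathbf w-a\mathbf b,\ u\mathbf b-a\mathbf w,\ \big(E+p+\tfrac12|\mathbf b|^2\big)u-a\,\mathbf b\cdot\mathbf w\Big),
$$

where $E=\frac{p}{\gamma-1}+\frac12\rho(u^2+|\mathbf w|^2)+\frac12|\mathbf b|^2$ and $\gamma>1$. On the convex set of admissible states $\{\rho>0,\ p>0\}$, the entropy $\eta=-\rho\log(p\rho^{-\gamma})$ has a positive definite Hessian. Its flux is $q=u\eta$.

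A state is *planar* if $\mathbf w=(w,0)$ and $\mathbf b=(b,0)$. Planar states form an invariant $5\times5$ subsystem. Any scheme that commutes with reflection in this plane keeps planar data planar.

Fix an admissible state $U_0$ with $(\rho,u,p)=(\rho_0,u_0,p_0)$ and $\mathbf w=\mathbf b=0$. Put

$$
c=\sqrt{\gamma p_0/\rho_0},\qquad c_A=a/\sqrt{\rho_0},\qquad s=u_0+c_A .
$$

For a strength $\delta>0$, let $\mathcal C(\vartheta)$ be the state with

$$
(\rho,u,p)=(\rho_0,u_0,p_0),\qquad \mathbf b=\delta(\cos\vartheta,\sin\vartheta),\qquad \mathbf w=-\mathbf b/\sqrt{\rho_0}.
$$

Both $f-sU$ and $q-s\eta$ are constant on this circle. Hence $\mathcal C(\vartheta(x-st))$ solves (2.1) and conserves entropy for every measurable function $\vartheta$. In particular, the regular solution of the Riemann problem with states $\mathcal C(0)$ and $\mathcal C(\vartheta)$ is the rotational discontinuity

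$$
R_\vartheta(x,t)=\begin{cases}\mathcal C(0),&x<st,\\ \mathcal C(\vartheta),&x>st.\end{cases}
$$

We call $R_\pi$ the *reversal*. Its states $U_-=\mathcal C(0)$ and $U_+=\mathcal C(\pi)$ are planar. We write

$$
\Phi(U)=f(U)-f(U_+)-s(U-U_+),\qquad\text{so that }\Phi(U_\pm)=0 .
$$

Left-moving waves are treated by reflecting $x$.

### 2.2. Dissipative Approximations

Let $x_j=jh$ and $t_n=n\Delta t$, with $\nu=\Delta t/h$ fixed. A superscript $h$ denotes the piecewise constant function associated with an array.

**Definition 2.1.** A *dissipative approximation* is a family of arrays $U_j^n,\eta_j^n,F_{j+1/2}^n,Q_{j+1/2}^n,d_j^n$, indexed by a sequence $h\to0$, with the following properties.

**(D1)** One has $d_j^n\ge0$ and

$$
\begin{aligned}
U_j^{n+1}-U_j^n+\nu\big(F^n_{j+1/2}-F^n_{j-1/2}\big)&=0,\\
\eta_j^{n+1}-\eta_j^n+\nu\big(Q^n_{j+1/2}-Q^n_{j-1/2}\big)&=-\nu d_j^n .
\end{aligned}\tag{2.2}
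$$

**(D2)** The $U_j^n$ lie in a fixed compact set of admissible states, and the other arrays are uniformly bounded.

**(D3)** Define the local defect

$$
e_j^n=|U_{j+1}^n-U_j^n|+|\eta_j^n-\eta(U_j^n)|+|F_{j+1/2}^n-f(U_j^n)|+|Q_{j+1/2}^n-q(U_j^n)|.
$$

For each $\theta>0$ there are $m$ and $\varepsilon>0$, independent of $h,j,n$, such that

$$
\sum_{|i-j|\le m}\ \sum_{k=n}^{n+m}d_i^k<\varepsilon\quad\Longrightarrow\quad e_j^n<\theta .
$$

Condition (D3) says that variations on the scale of the mesh produce some entropy. No rate is prescribed, so schemes of any order can satisfy it; see Section 5.

**Lemma 2.2.** *For a dissipative approximation, $e^h\to0$ in $L^1_{\rm loc}(\mathbb R\times[0,\infty))$. Moreover, for every $\varphi\in C_c^\infty(\mathbb R\times[0,\infty))$,*

$$
\begin{aligned}
\iint \big(U^h\varphi_t+f(U^h)\varphi_x\big)+\int (U^h\varphi)|_{t=0}&=o(1),\\
\iint \big(\eta(U^h)\varphi_t+q(U^h)\varphi_x\big)+\int(\eta^h\varphi)|_{t=0}&=\Delta t\sum_{j,n}d_j^n\varphi(x_j,t_n)+o(1).
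\end{aligned}\tag{2.3}
$$

*Proof.* Multiply (2.2) by $h\varphi(x_j,t_n)$ and sum by parts. This gives (2.3) with $\eta^h,F^h,Q^h$ in place of $\eta(U^h),f(U^h),q(U^h)$. By (D2), the sum $\Delta t\sum d_j^n$ is therefore bounded on compact sets. By (D3), only $O(1/h)$ cells in a compact set have $e_j^n\ge\theta$, and their total area is $O(h)$. Thus $e^h\to0$, and (2.3) follows. ∎

## 3. The Convergence Barrier

Throughout this section, $\Omega\subset\mathbb R\times(0,\infty)$ is a bounded open set that meets the line $x=st$.

### 3.1. A Maximum Principle for Entropy Primitives

Consider pairs of the form

$$
g=\alpha\eta+y\cdot U+\text{const},\qquad G=\alpha q+y\cdot f+\text{const},\qquad \alpha\ge0,\tag{3.1}
$$

where $y$ is a constant vector.

**Proposition 3.1.** *Let $K$ be a compact set of admissible states. Suppose that a pair (3.1) satisfies*

$$
G(U_\pm)=s\,g(U_\pm),\qquad g(U_-)\,g(U_+)<0,\qquad G<0\ \text{ on }K\cap\{g=0\}.\tag{3.2}
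$$

*Then every dissipative approximation with $U^h\in K$ on $\Omega$ satisfies*

$$
\liminf_{h\to0}\|U^h-R_\pi\|_{L^1(\Omega)}>0 .\tag{3.3}
$$

*Proof.* Suppose that $U^h\to R_\pi$ in $L^1(\Omega)$ along a subsequence. Choose a parallelogram $\{t'\le t\le t'',\ |x-st|\le4L\}\subset\Omega$, and restrict all indices to it. Since $R_\pi$ conserves entropy, Lemma 2.2 gives $\Delta t\sum d_j^n\to0$ on compact subsets of $\Omega$. It also gives $\Delta t\sum_n\mathcal E^n\to0$, where

$$
\mathcal E^n=h+\int_{|x-st_n|\le4L}\big(|U^h-R_\pi|+e^h\big)(x,t_n)\,dx .
$$

Fix a small $\theta>0$. Call the step $n$ *good* if $\mathcal E^k<\theta$ and $e_j^k<\theta$ for $k=n,n+1$ and all $j$. By (D3) and the two limits above, the remaining steps have total duration $o(1)$. Below, $C$ is independent of $h$ and $\theta$.

Form $g_j^n$ and $G^n_{j+1/2}$ from the numerical arrays as in (3.1). Let $\chi$ be smooth, equal to $1$ on $(-\infty,2L]$ and to $0$ on $[3L,\infty)$. Define

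$$
J_k^n=h\sum_{j>k}\chi(x_j-st_n)\,g_j^n,\qquad \xi_k^n=x_{k+1/2}-st_n .
$$

For $|\xi_k^n|\le3L/2$, summation by parts in (2.2) yields

$$
J_k^{n+1}-J_k^n\le\Delta t\,G_{k+1/2}^n+C\Delta t\,(\mathcal E^n+\mathcal E^{n+1}).\tag{3.4}
$$

Indeed, up to this error, the terms containing differences of $\chi$ equal $\Delta t\,(G-sg)(U_+)\int\chi'=0$.

Let $\mathcal M^n$ be the minimum of $J_k^n$ over $|\xi_k^n|\le L$ if $g(U_-)>0$, and the maximum otherwise. With $\mathcal M_*=g(U_+)\int_0^\infty\chi$, we have

$$
J_k^n=\mathcal M_*-g(U_\pm)\,\xi_k^n+O(\mathcal E^n)\qquad\text{for }\pm\xi_k^n\ge0 .
$$

At both time levels of a good step, the extremum therefore differs from $\mathcal M_*$ by at most $C\theta$. If $\theta$ is small, it is attained where $|\xi|\le L/2$.

Consider a good step. In the case of a minimum, let $k$ attain it at level $n$. In the case of a maximum, let $k$ attain it at level $n+1$. In both cases,

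$$
\mathcal M^{n+1}-\mathcal M^n\le J_k^{n+1}-J_k^n .
$$

Since $J_{k-1}-J_k=hg_k$, we have $g_kg_{k+1}\le0$ at the level of the extremum. All defects are smaller than $\theta$, so $|g(U_k^n)|\le C\theta$.

By (3.2) and compactness, there is $c_1>0$ such that $G\le-2c_1$ on $K\cap\{|g|\le c_1\}$. For small $\theta$, (3.4) now gives

$$
\mathcal M^{n+1}-\mathcal M^n\le-c_1\Delta t .
$$

At every other step, $\mathcal M^{n+1}-\mathcal M^n\le C\Delta t$. This follows from (3.4) and (D2), since the range of $k$ moves by a bounded number of indices.

Summing between good steps near $t'$ and $t''$, we obtain

$$
-C\theta\le-c_1(t''-t')+o(1).
$$

This is false when $\theta$ is small. ∎

### 3.2. A Family of Tilted Relative Entropies

We now construct a pair satisfying (3.2). Assume $c\ne c_A$, and work in the planar system. The eigenvalues $u_0$, $u_0\pm c$, $u_0\pm c_A$ of $A_0=Df(U_0)$ are then simple.

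For $W$ near $U_0$, let $\lambda(W)$ be the eigenvalue of $Df(W)$ near $s$. Let $\mathbf l(W)$ be a smooth left eigenvector, normalized so that $\mathbf l_0=\mathbf l(U_0)$ satisfies

$$
\mathbf l_0\cdot U=\tfrac12\big(b-\rho w/\sqrt{\rho_0}\big).
$$

Let $\mathbf r_0$ be the corresponding right eigenvector of $A_0$, with $\mathbf l_0\cdot\mathbf r_0=1$. Set

$$
\kappa=\frac{c_A}{4\rho_0(c_A^2-c^2)},\qquad
\Pi(U)=\begin{cases}0,&c<c_A,\\ p-p_0+\rho_0c\,(u-u_0),&c>c_A.\end{cases}
$$

Thus $\Pi$ measures the only wave, if there is one, that is faster than the reversal. When $c>c_A$, the vector $\nabla\Pi(U_0)$ is a left eigenvector of $A_0$ for $u_0+c$.

The relative entropy and its flux are

$$
\begin{aligned}
\eta(U|W)&=\eta(U)-\eta(W)-\nabla\eta(W)\cdot(U-W),\\
q(U|W)&=q(U)-q(W)-\nabla\eta(W)\cdot(f(U)-f(W)).
\end{aligned}
$$

For $\sigma=\pm1$ and $\mu>0$, define

$$
\begin{aligned}
g_W(U)&=\eta(U|W)+\sigma\mu\,\mathbf l(W)\cdot(U-W),\\
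G_W(U)&=q(U|W)+\sigma\mu\,\mathbf l(W)\cdot(f(U)-f(W)).
\end{aligned}\tag{3.5}
$$

These pairs have the form (3.1).

**Lemma 3.2.** *There are $\mu,r_1,c_0,C>0$ such that, for $\sigma=\pm1$ and all planar $U,W$ within distance $r_1$ of $U_0$,*

$$
G_W(U)\le\lambda(W)g_W(U)+Cg_W(U)^2+C|\Pi(U)-\Pi(W)|^2-c_0|U-W|^2 .\tag{3.6}
$$

*Proof.* Put $X=U-W$, and evaluate $\lambda$, $\mathbf l$, $Df$, and $H=D^2\eta$ at $W$. The matrix $H\,Df$ is symmetric, so the eigenvectors of $Df$ are $H$-orthogonal. Expanding $X$ in them gives

$$
\begin{aligned}
q(U|W)-\lambda\eta(U|W)&=\tfrac12X\cdot H(Df-\lambda)X+O(|X|^3)\\
&\le-3c_0|X|^2+C(\mathbf l\cdot X)^2+C(\mathbf l_+\cdot X)^2+C|X|^3 .
\end{aligned}
$$

Here $\mathbf l_+$ is the left eigenvector of the eigenvalue above $\lambda$. That term is absent if $c<c_A$. Otherwise we may normalize $\mathbf l_+$ so that

$$
\mathbf l_+\cdot X=\Pi(U)-\Pi(W)+O(r_1|X|).
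$$

Next, $\mathbf l\cdot(f(U)-f(W)-\lambda X)=O(|X|^2)$. Fix $\mu$ so that $\mu$ times this quantity is at most $c_0|X|^2$ in absolute value. By (3.5),

$$
(\mathbf l\cdot X)^2\le C\mu^{-2}\big(g_W(U)^2+|X|^4\big).
$$

Finally, choose $r_1$ so small that the terms $|X|^3$, $|X|^4$, and $r_1^2|X|^2$ contribute at most $c_0|X|^2$ in total. ∎

This $\mu$ is fixed from now on. It does not depend on $\delta$.

For small $b$ and $\delta\ge0$, let $W_\delta(b)$ be the planar state with field $b$ and

$$
\rho=\rho_0(1+\zeta),\quad u=u_0+c_A\zeta,\quad p=p_0+\rho_0c^2\zeta,\quad w=-\frac b{\sqrt{\rho_0}},\qquad \zeta=\frac{b^2-\delta^2}{2\rho_0(c_A^2-c^2)} .
$$

Then $W_\delta(\mp\delta)=U_\pm$. For $\delta=0$, we understand $U_\pm=U_0$.

**Lemma 3.3.** *For $W=W_\delta(b)$ and $\epsilon=|b|+\delta$,*

$$
G_W(U_\pm)-s\,g_W(U_\pm)=-\sigma\mu\kappa\,b(b^2-\delta^2)+O(\epsilon^4).\tag{3.7}
$$

*The left side is the same for $U_+$ and $U_-$.*

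*Proof.* The last assertion holds because $f-sU$ and $q-s\eta$ agree at $U_\pm$.

We compute $\Phi(W)$. The mass flux in the moving frame is

$$
\mathfrak m=\rho(u-s)=-\rho_0c_A(1-\zeta^2).
$$

Hence the mass component of $\Phi(W)$ is $O(\epsilon^4)$, and so is the transverse momentum component $\mathfrak mw-ab$. The normal momentum component is the change in $\mathfrak mu+p+b^2/2$, namely

$$
\rho_0(c^2-c_A^2)\zeta+\tfrac12(b^2-\delta^2)+O(\epsilon^4)=O(\epsilon^4).
$$

The energy component of $f-sU$, minus $s$ times its normal momentum component, equals

$$
\mathfrak m\Big[\frac{\gamma p}{(\gamma-1)\rho}+\frac{(u-s)^2}2+\frac{b^2}{2\rho_0}-\frac{s^2}2\Big]+O(\epsilon^4).
$$

The bracket differs from its value at $U_+$ by $(c^2-c_A^2)\zeta+\frac{b^2-\delta^2}{2\rho_0}+O(\epsilon^4)=O(\epsilon^4)$. The induction component of $\Phi(W)$ is exactly $c_A\zeta b$. Therefore

$$
\Phi(W)=O(\epsilon^3),\qquad \mathbf l(W)\cdot\Phi(W)=\kappa b(b^2-\delta^2)+O(\epsilon^4).
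$$

The left side of (3.7) is

$$
\big[q(U_+|W)-s\eta(U_+|W)\big]-\sigma\mu\,\mathbf l(W)\cdot\Phi(W).
$$

The first term vanishes at $b=-\delta$. Its derivative in $b$ is $\Phi(W)\cdot\frac d{db}\nabla\eta(W)=O(\epsilon^3)$, so it is $O(\epsilon^4)$. ∎

### 3.3. The Barrier Theorem and Its Consequences

For $r>0$, define

$$
K_\delta=\big\{U\text{ planar}:\ |U-U_0|\le r,\ \ |\Pi(U)|\le r\delta^{3/2}\big\}.
$$

**Theorem 3.4 (Convergence Barrier).** *Let $c\neq c_A$. There are $r,\delta_0>0$, depending only on $U_0$, $a$, and $\gamma$, with the following property. If $0<\delta<\delta_0$, then every dissipative approximation with $U^h\in K_\delta$ on $\Omega$ satisfies*

$$
\liminf_{h\to0}\|U^h-R_\pi\|_{L^1(\Omega)}>0 .
$$

*Proof.* Take $\sigma=1$ and $W=W_\delta(b)$ with $b=\frac\delta2\operatorname{sign}\kappa$. Then $g_W(U_\pm)=\mu(\mp\delta-b)+O(\delta^2)$, and these two numbers have opposite signs. By Lemma 3.3,

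$$
\Gamma:=G_W(U_\pm)-s\,g_W(U_\pm)=\tfrac38\mu|\kappa|\delta^3+O(\delta^4).
$$

Since $\Pi(W)=O(\delta^2)$, Lemma 3.2 gives, for $r\le r_1$,

$$
G_W\le2Cr^2\delta^3+O(\delta^4)\qquad\text{on }K_\delta\cap\{g_W=0\}.
$$

Choose $r$ with $2Cr^2\le\mu|\kappa|/4$. For small $\delta$, the pair $(g_W,\,G_W-\Gamma)$ satisfies (3.2), and Proposition 3.1 applies. ∎

The theorem is local and makes no assumption on the initial data. It therefore applies to any solution containing a weak reversal between constant states, however strong its other waves are.

**Corollary 3.5.** *Let $0<\delta<\delta_0$. Consider a scheme whose solutions $U^h$ for the datum $R_\pi(\cdot,0)$ form a dissipative approximation with values in $K_\delta$.*

*(i) Let $U^h_\vartheta$ be its solution for the datum $R_\vartheta(\cdot,0)$. If $U^h_\vartheta$ depends continuously on $\vartheta$ for fixed $h$, then*

$$
\liminf_{h\to0}\ \sup_{\vartheta_0<\vartheta<\pi}\|U_\vartheta^h-R_\vartheta\|_{L^1(\Omega)}>0\qquad\text{for every }\vartheta_0<\pi .
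$$

*(ii) Suppose the scheme also gives dissipative approximations for the data $\mathcal C(\vartheta(x))$, with $\vartheta$ smooth, monotone, and constant near $\pm\infty$. Suppose that $U^h(\cdot,0)$ and $\eta^h(\cdot,0)$ then converge to these data and their entropy. Then there are data of uniformly bounded variation, converging to $R_\pi(\cdot,0)$ in $L^1$, whose numerical solutions $\widetilde U^h$ converge to $R_\pi$ in $L^1(\Omega)$. In particular,*

$$
\liminf_{h\to0}\|U^h-\widetilde U^h\|_{L^1(\Omega)}>0 .
$$

*Proof.* For (i), continuity shows that the supremum is at least the error at $\vartheta=\pi$. Apply Theorem 3.4.

For (ii), let $\vartheta$ increase smoothly from $0$ to $\pi$ on $[-1,1]$ and be constant on either side. For each $\epsilon>0$, the function $\mathcal C(\vartheta((x-st)/\epsilon))$ is a Lipschitz solution. By Lemma 2.2, any Young measure of its numerical approximations is a bounded measure-valued solution with the same initial data, and it satisfies the entropy inequality. By weak–strong uniqueness [7], such a measure coincides with the Lipschitz solution. The scheme therefore converges in $L^1(\Omega)$ for each fixed $\epsilon$. Now let $\epsilon=\epsilon(h)$ tend to zero sufficiently slowly. ∎

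**Remark 3.6.** If $c<c_A$, the set $K_\delta$ is a fixed ball. A planar scheme can leave it only by amplifying data of size $\delta$ by a factor of order $1/\delta$. If $c>c_A$, we also bound one acoustic amplitude by $r\delta^{3/2}$. The magnetic pressure drives that amplitude only at order $\delta^2$.

**Remark 3.7.** Corollary 3.5(ii) shows that planarity cannot be dropped from Theorem 3.4. Nor can (D3). If $s=0$, the steady arrays $U_j^n=U_\pm$, $F=f(U_+)$, $Q=q(U_+)$, $d=0$ satisfy every other hypothesis and reproduce $R_\pi$ exactly.

### 3.4. Reversals of Arbitrary Strength

**Theorem 3.8.** *Let $\delta>0$ and $U_0$ be arbitrary. Let $\Lambda(b)$, $|b|\le\delta$, be any continuous curve of planar admissible states, parametrized by its transverse field and joining $U_+$ to $U_-$. Then $\Lambda$ has a compact neighborhood $K$ such that (3.3) holds for every dissipative approximation with $U^h\in K$ on $\Omega$.*

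*Proof.* For an affine function $g=y\cdot U+\text{const}$, put $G=y\cdot\Phi+sg$. By compactness, it suffices to verify (3.2) on the curve itself.

Suppose first that the induction component of $\Phi(\Lambda(b_1))$ is nonzero for some $b_1$. Then $|b_1|<\delta$, and one of the functions $g=\pm(b-b_1)$ works.

Suppose instead that this component vanishes on the whole curve. Since the transverse field of $U_+$ is nonzero, its slow and fast speeds satisfy $c_s<c_A<c_f$. Thus $s$ is not an eigenvalue of the planar Jacobian, and $\Phi$ is injective on planar states near $U_+$. Hence $z=\Phi(\Lambda(b_1))\ne0$ for some $b_1\in(-\delta,\delta)$. Take

$$
g=b-b_1-\epsilon\,z\cdot(U-\Lambda(b_1)).
$$

For small $\epsilon>0$, this function has opposite signs at $U_\pm$. Its zeros on the curve are close to $\Lambda(b_1)$, and there $G=-\epsilon\,z\cdot\Phi<0$. ∎

The width and position of the numerical layer are unrestricted in this theorem. It applies, in particular, to the reversal in the regular Brio–Wu solution [24].

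## 4. Selection of the Compound Wave

We now determine what first-order schemes compute in place of a weak reversal. We again assume $c\ne c_A$ and work in the planar system.

### 4.1. Three-Point Schemes

Consider the explicit conservative scheme with flux

$$
F_{j+1/2}=\tfrac12\big(f(U_j)+f(U_{j+1})\big)-\tfrac12\mathcal V(U_j,U_{j+1})(U_{j+1}-U_j).\tag{4.1}
$$

We assume that the matrix $\mathcal V$ is Lipschitz near $(U_0,U_0)$. With $\mathcal V_0=\mathcal V(U_0,U_0)$, we also assume

$$
X\cdot D^2\eta(U_0)\mathcal V_0X>0\qquad\text{for }X\neq0 .\tag{4.2}
$$

This includes the Lax–Friedrichs and Rusanov fluxes. It also includes the HLL flux with Lipschitz signal speeds of strictly opposite signs.

Since $\mathbf l_0$ is a positive multiple of $D^2\eta(U_0)\mathbf r_0$, condition (4.2) implies, for small $\nu$,

$$
\omega_0:=\tfrac12\big(\mathbf l_0\mathcal V_0\mathbf r_0-\nu s^2\big)\ge0 .\tag{4.3}
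$$

The next lemma is a local form of Tadmor's entropy analysis [23].

**Lemma 4.1.** *There are $\nu_0,r_2,c_2>0$ with the following property. Suppose $\nu\le\nu_0$ and the solution stays within $r_2$ of $U_0$. Then (4.3) holds, and the scheme is a dissipative approximation with $\eta_j^n=\eta(U_j^n)$ and*

$$
d_j^n\ge c_2|U_j^n-U_{j-1}^n|^2 .
$$

*Proof.* Write $v_j=\nabla\eta(U_j)$ and $\Delta_{j+1/2}=U_{j+1}-U_j$. Taylor's formula gives

$$
\eta(U_j^{n+1})-\eta(U_j)\le-\nu v_j\cdot(F_{j+1/2}-F_{j-1/2})+C_1\nu^2\big(|\Delta_{j+1/2}|^2+|\Delta_{j-1/2}|^2\big).
$$

Define

$$
Q_{j+1/2}=q(U_j)+v_j\cdot\big(F_{j+1/2}-f(U_j)\big)-C_1\nu|\Delta_{j+1/2}|^2 .\tag{4.4}
$$

With $\Psi=v\cdot f-q$, we obtain

$$
-d_j\le(v_j-v_{j-1})\cdot F_{j-1/2}-(\Psi_j-\Psi_{j-1})+2C_1\nu|\Delta_{j-1/2}|^2 .
$$

Because $d\Psi=f\cdot dv$, the trapezoidal rule shows that the first two terms sum to

$$
-\tfrac12(v_j-v_{j-1})\cdot\mathcal V\Delta_{j-1/2}+O(|\Delta_{j-1/2}|^3).
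$$

The lower bound on $d_j$ follows from (4.2). Since $e_j\le C|\Delta_{j+1/2}|$, condition (D3) holds as well. ∎

### 4.2. The Selection Theorem

Let $\beta_0\in L^\infty(\mathbb R)$ have compact support. As initial data, take the cell averages of

$$
U_0+\delta\beta_0(x)\mathbf r_0+O(\delta^2),
$$

where the remainder is planar and supported in a fixed interval. Introduce the variables $\xi=x-st$ and $\tau=\delta^2t$.

**Theorem 4.2 (Selection).** *Fix $\nu\le\nu_0$ and $T>0$. Let $\delta\to0$ and $h/\delta^2\to0$, with no other relation between $h$ and $\delta$. Suppose that, for $t\le T/\delta^2$, the solutions of (4.1) satisfy*

$$
|U^h-U_0|\le\min(r_1,r_2),\qquad \sup|\Pi(U^h)|=o(\delta^{3/2}).
$$

*Then, for every $\tau\in[0,T)$,*

$$
\delta^{-1}\,\mathbf l_0\cdot(U^h-U_0)\big(\xi+s\tau/\delta^2,\ \tau/\delta^2\big)\rightharpoonup\beta(\xi,\tau)\quad\text{weakly in }L^2(\mathbb R),
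$$

*where $\beta$ is the Kruzhkov solution of*

$$
\beta_\tau+\kappa(\beta^3)_\xi=0,\qquad\beta(\cdot,0)=\beta_0 .\tag{4.5}
$$

*Proof.* Translate the states and subtract an affine function from $\eta$, so that $U_0=0$ and $f,\eta,q,\nabla\eta$ vanish at $0$. The pairs (3.5) are unchanged. Regard $U^n$ as a step function of $x$.

Put $M=\delta^{-4/5}$. An overbar denotes convolution in $x$ with a fixed smooth probability density, rescaled to have support in $[-Mh,Mh]$. Define

$$
V^n=\overline{U^n},\qquad P^n(x)=\int_x^\infty V^n,\qquad S^n(x)=\int_x^\infty\overline{\eta(U^n)},\qquad D^n=\sum_j|U_{j+1}^n-U_j^n|^2 .
$$

We shall prove that $\psi^\delta=\mathbf l_0\cdot P/\delta$, as a function of $(\xi,\tau)$, converges locally uniformly to the viscosity solution of

$$
\psi_\tau+\kappa\psi_\xi^3=0,\qquad\psi(\xi,0)=\psi_0(\xi):=\int_\xi^\infty\beta_0 .\tag{4.6}
$$

**Step 1: A priori bounds.** We claim that

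$$
\|U^n\|_{L^2}^2+\|S^n\|_\infty+\Delta t\sum_{k<n}D^k\le C\delta^2,\qquad\|P^n\|_\infty\le C\delta^{2/3}.\tag{4.7}
$$

The first bound follows by summing the entropy inequality of Lemma 4.1.

The proof of that lemma also applies to the scheme linearized at $0$, with the quadratic entropy. The Fourier symbol of the linearized scheme is therefore power bounded. At frequency $k$, it differs from the identity by $O(|k|h)$. The nonlinear part of the flux has $L^1$ norm $O(\delta^2)$. Duhamel's formula gives, for $t_n\le T/\delta^2$,

$$
|\widehat U^n(k)-\widehat U^0(k)|\le C\delta\min(1,|k|\delta^{-2})+C|k| .
$$

By conservation, $P^n-P^0$ has compact support. Hence

$$
\|P^n-P^0\|_\infty\le C\int|\widehat U^n-\widehat U^0|\,\frac{dk}{|k|}.
$$

The region $|k|\le\delta^{2/3}$ contributes $O(\delta|\log\delta|+\delta^{2/3})$. By the Cauchy–Schwarz inequality and the $L^2$ bound, its complement contributes $O(\delta^{2/3})$. Since $P^0=O(\delta)$, this proves (4.7).

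**Step 2: Equations for the primitives.** Fix $n$ and $x$. Write $D=D^n$, and let $V,V_x$ denote $V^{n+1},\partial_xV^{n+1}$ at $x$. Note that $D^{n+1}\le CD$. For $k=n,n+1$ and $|x'-x|\le2Mh$, the Cauchy–Schwarz inequality gives

$$
|U^k(x')-V|\le C\sqrt{MD},\qquad h|\partial_xV^k|\le C\sqrt{D/M},\qquad h^2|\partial_x^2V^k|\le C\sqrt D\,M^{-3/2}.
$$

The second bound also holds for local averages of $|U_{j+1}^k-U_j^k|$. The third also holds for the averaged physical and numerical fluxes. Put

$$
\mathcal R=MD+\sqrt D\,M^{-3/2}+(|V|+\delta)\sqrt{D/M}.
$$

Near $x$, commuting the average with $f$, $\eta$, or $q$ costs $O(MD)$. Replacing $\mathcal V$ by $\mathcal V_0$, or $Df$ by $A_0$, in front of an averaged first difference costs $O(\mathcal R)$.

The difference $P^{n+1}(x)-P^n(x)$ is $\Delta t$ times the mean of the averaged numerical flux over $[x-h/2,x+h/2]$. Taylor expansion therefore gives

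$$
\begin{aligned}
V-V^n(x)&=-\nu A_0hV_x+O(\mathcal R),\qquad h\,\partial_xV^n(x)=hV_x+O(\mathcal R),\\
P^{n+1}(x)-P^n(x)&=\Delta t\big[f(V^n(x))-\tfrac12\mathcal V_0hV_x+O(\mathcal R)\big],\\
P^n(x)-P^n(x-s\Delta t)&=\Delta t\big[-sV^n(x)+\tfrac12\nu s^2hV_x+O(\mathcal R)\big].
\end{aligned}
$$

The same computation for $S$ uses (4.4) and the entropy inequality. There, every first-order term carries a factor $O(|V|)$ and is $O(\mathcal R)$.

Write $\mathbb DY=\big(Y^{n+1}(x)-Y^n(x-s\Delta t)\big)/\Delta t$, and set

$$
\mathcal B=\tfrac12(\mathcal V_0-\nu s^2)-\nu(A_0-s)A_0 .
$$

We have shown that

$$
\begin{aligned}
\mathbb DP&=f(V)-sV-\mathcal B\,hV_x+O(\mathcal R),\\
\mathbb DS&\le q(V)-s\eta(V)+O(\mathcal R),\\
h\,\mathbb DV&=-(A_0-s)\,hV_x+O(\mathcal R).
\end{aligned}\tag{4.8}
$$

By (4.3), $\mathbf l_0\mathcal B\mathbf r_0=\omega_0$. Since $s$ is a simple eigenvalue, there is a row vector $\mathbf l_1$ such that

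$$
\mathbf l_0\mathcal B+\mathbf l_1(A_0-s)=\omega_0\mathbf l_0 .\tag{4.9}
$$

**Step 3: The inequality at a maximum.** Fix $\sigma=\pm1$ and a smooth function $\varphi(\xi,\tau)$ whose derivatives of positive order are bounded. Put

$$
W=W_0(-\delta\varphi_\xi),\qquad y=\sigma\mu\,\mathbf l(W)-\nabla\eta(W).
$$

Then $y-\sigma\mu\mathbf l_0$ and its derivatives in $(\xi,\tau)$ are $O(\delta)$. The symmetry $(w,b)\mapsto(-w,-b)$ shows that $\lambda(W_0(b))$ is even in $b$. Thus $\lambda(W)-s=O(\delta^2)$.

With a constant $C_*$ to be chosen, define

$$
Z^n=S^n+y\cdot P^n+\sigma\mu h\,\mathbf l_1\cdot V^n-\sigma\mu\delta\varphi-C_*M\Delta t\sum_{k<n}D^k .
$$

By (4.7), uniformly in $x$ and $n$,

$$
Z/(\mu\delta)=\sigma(\psi^\delta-\varphi)+O(\delta^{1/5}).\tag{4.10}
$$

We claim the following. If $Z^{n+1}$ has a local maximum at $x$ and $\mathbb DZ\ge0$ there, then

$$
\sigma\big(\varphi_\tau+\kappa\varphi_\xi^3\big)\le o(1)\tag{4.11}
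$$

at that point, with $o(1)$ uniform in $x$ and $n$.

First we use $\partial_xZ^{n+1}=0$. We have

$$
g_W(V)=g_W(0)+\eta(V)+y\cdot V,\qquad g_W(0)=\sigma\mu\delta\varphi_\xi+O(\delta^2).
$$

Since $y_x\cdot P=O(\delta^{5/3})$, it follows that $g_W(V)=O(MD+\sqrt{D/M}+\delta^{5/3})$. As $g_W(V)$ is also bounded,

$$
g_W(V)^2\le C\big(MD+\delta^{10/3}\big).\tag{4.12}
$$

Next, $h\,\partial_x^2Z^{n+1}\le0$ gives

$$
-\sigma\mu\,\mathbf l_0\cdot hV_x\le C(\mathcal R+h\delta).\tag{4.13}
$$

Here we used $h\,\partial_x\overline{\eta(U^{n+1})}=O(\mathcal R)$, which holds because $\nabla\eta(0)=0$.

The two points in the definition of $\mathbb D$ have the same $\xi$, so $\mathbb Dy=O(\delta^3)$. Combine (4.7)–(4.9) with (4.13), using $\omega_0\ge0$ and $h\delta=o(\delta^3)$. This yields

$$
\mathbb DZ\le(G_W-sg_W)(V)-(G_W-sg_W)(0)-\sigma\mu\delta^3\varphi_\tau+C\mathcal R-C_*MD+o(\delta^3).
$$

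We estimate the terms on the right. Lemma 3.3, applied with strength zero and $b=-\delta\varphi_\xi$, gives

$$
(G_W-sg_W)(0)=\sigma\mu\kappa\delta^3\varphi_\xi^3+O(\delta^4).
$$

The hypothesis on $\Pi$ implies $|\Pi(V)-\Pi(W)|^2\le CMD+o(\delta^3)$. Lemma 3.2 and (4.12) then give

$$
(G_W-sg_W)(V)\le-c_0|V-W|^2+CMD+o(\delta^3).
$$

Finally, $|V|\le|V-W|+C\delta$, and Young's inequality gives

$$
C\mathcal R\le c_0|V-W|^2+C'\big(MD+M^{-4}+\delta^2M^{-2}\big).
$$

Both $M^{-4}=\delta^{16/5}$ and $\delta^2M^{-2}=\delta^{18/5}$ are $o(\delta^3)$. For large $C_*$, we conclude that

$$
\mathbb DZ\le-\sigma\mu\delta^3\big(\varphi_\tau+\kappa\varphi_\xi^3\big)+o(\delta^3).
$$

This proves (4.11).

**Step 4: Passage to the limit.** Let $\psi_0^\epsilon$ be a mollification of $\psi_0$, where $0<\epsilon<1$. Take

$$
\varphi=\psi_0^\epsilon(\xi)+\sigma\big(L\tau+\epsilon\sqrt{1+\xi^2}\big),\qquad L>|\kappa|\big(\|\beta_0\|_\infty+1\big)^3 .
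$$

Then $Z\to-\infty$ as $|x|\to\infty$, so $Z$ attains its maximum over all $x$ and $n$. For small $\delta$, (4.11) forces this maximum to occur at $n=0$. By (4.10), the functions $\psi^\delta$ are locally bounded.

Let $\psi^+$ and $\psi^-$ be their upper and lower half-relaxed limits. Letting $\epsilon\to0$ gives

$$
|\psi^\pm(\xi,\tau)-\psi_0(\xi)|\le L\tau .\tag{4.14}
$$

Now suppose that $\sigma(\psi^\sigma-\varphi)$ has a strict local maximum at a point with $0<\tau<T$. By (4.10), along a subsequence, $Z$ has local maxima in $(x,n)$ that converge to this point. There $\mathbb DZ\ge0$, so (4.11) applies. Thus $\psi^+$ is a viscosity subsolution of (4.6), and $\psi^-$ is a supersolution.

We use two standard facts.

1. For a continuous Hamiltonian depending only on $\psi_\xi$, a bounded subsolution lies below a bounded supersolution when both satisfy (4.14) with $\psi_0$ bounded and Lipschitz [2].
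2. In one dimension, the spatial derivative of the Lipschitz viscosity solution is the Kruzhkov solution of the differentiated equation [20].

The first gives $\psi^+=\psi^-=\psi$, and hence locally uniform convergence. The second shows that $\beta=-\psi_\xi$ is the Kruzhkov solution of (4.5). Since $Mh\to0$ and $U^n/\delta$ is bounded in $L^2$, the asserted weak convergence follows. ∎

**Remark 4.3.** Suppose that $\beta_0=-\operatorname{sign}x$ near the origin and that $c<c_A$. For small $\tau$, the solution of (4.5) near the origin is

$$
\beta=\begin{cases}1,&\xi<\frac34\kappa\tau,\\[2pt] -\sqrt{\xi/(3\kappa\tau)},&\frac34\kappa\tau<\xi<3\kappa\tau,\\[2pt] -1,&\xi>3\kappa\tau .\end{cases}
$$

This is a field-reversing shock from $1$ to $-\frac12$ with an attached rarefaction. For $c>c_A$, one obtains the mirror image, which is the slow compound wave seen in [8]. The reversal would instead be a single jump at $\xi=\kappa\tau$.

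**Remark 4.4.** The limit in Theorem 4.2 does not depend on $\mathcal V$. We do not claim this selection for high-order schemes, which may produce nonclassical shocks [18]. Theorem 3.4 has no such restriction.

## 5. Examples of Dissipative Approximations

Lemma 4.1 covers first-order schemes. For other schemes, (D3) reduces to a qualitative test.

**Lemma 5.1.** *Suppose that a scheme consists of translation-invariant continuous relations, independent of $h$, among finitely many neighboring unknowns in a compact metric space. Suppose that $d_j^n$ and $e_j^n$ are continuous functions of finitely many neighboring unknowns at levels $k\ge n$. If every solution on $\mathbb Z\times\mathbb N$ with $d\equiv0$ has $e\equiv0$, then (D3) holds.*

*Proof.* Otherwise, after translation, there are solutions with $e_0^0\ge\theta$ and $\sum_{|i|\le m,\,0\le k\le m}d_i^k<1/m$. A diagonal subsequence converges to a solution with $d\equiv0$ and $e_0^0\ge\theta$. ∎

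The unknowns may include polynomial coefficients and implicit stage values. For a semi-discrete scheme with bounded solutions, they are the uniformly Lipschitz trajectories on $[t_n,t_{n+1}]$, and $F,Q,d$ are time averages.

**Example 5.2 (Schemes of Any Order).** Let $F^*$ be an entropy conservative flux of order $2k$ [21]. Let $\Delta$ denote the forward difference and $v=\nabla\eta(U)$. The semi-discrete scheme with flux

$$
F^*_{j+1/2}+(-1)^k\Delta^{2k-1}v_{j-k+1}
$$

has order $2k-1$. Summation by parts gives (D1), with $d_j^n$ the time average of $|\Delta^kv_j|^2$. If $d\equiv0$, then $v_j$ is a bounded polynomial in $j$, so the solution is constant. Lemma 5.1 applies.

The same argument covers semi-discrete entropy stable discontinuous Galerkin methods whose entropy production controls the interface jumps of the polynomial and of all its derivatives.

**Example 5.3 (Physical Dissipation).** Let $\Theta=p/\rho$, and fix any $k_1,\dots,k_4>0$. The viscous, resistive, heat-conducting equations are

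$$
U_t+f(U)_x=h\,\partial_x^2\Big(0,\ k_1u,\ k_2\mathbf w,\ k_3\mathbf b,\ \tfrac12\big(k_1u^2+k_2|\mathbf w|^2+k_3|\mathbf b|^2\big)+k_4\Theta\Big).
$$

Consider smooth solutions with values in a fixed compact admissible set. They satisfy

$$
\eta_t+\big(q+(\gamma-1)hk_4(\log\Theta)_x\big)_x=-(\gamma-1)h\Big(\frac{k_1u_x^2+k_2|\mathbf w_x|^2+k_3|\mathbf b_x|^2}{\Theta}+\frac{k_4\Theta_x^2}{\Theta^2}\Big).
$$

Average these balance laws twice over intervals of length $h$ in $x$, and twice over forward intervals of length $\Delta t$ in $t$. This gives (D1). The dissipative fluxes are $h$ times derivatives of bounded functions, so (D2) holds.

To prove (D3), rescale to $h=1$. It suffices to consider a sequence with $\partial_x(u,\mathbf w,\mathbf b,\Theta)\to0$ in $L^2_{\rm loc}(\mathbb R\times(0,\infty))$, and to show that a subsequence converges locally in $L^1$ to a constant.

In the Lagrangian mass coordinate $z$, we have $(1/\rho)_t=u_z\to0$. Up to errors vanishing in $L^2_{\rm loc}$, the density therefore depends only on $z$, while $u,\mathbf w,\mathbf b,\Theta$ depend only on $t$. Test the momentum equation

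$$
u_t+\big(\rho\Theta+\tfrac12|\mathbf b|^2-k_1\rho u_z\big)_z=0
$$

with a nonnegative function of $t$. This shows that $\rho$ is asymptotically affine in $z$. Being bounded, it is asymptotically constant. The whole state is thus asymptotically independent of $x$, and the conservation laws make it independent of $t$.

Theorem 3.4 therefore applies to these averages, for all positive ratios of the dissipation coefficients.

## 6. Conclusion

We have shown that a stable, conservative, entropy-dissipative scheme that respects planar symmetry cannot converge to a weak field reversal. The obstruction occurs in one dimension, with density and pressure bounded away from zero. Positivity preservation, divergence control, and higher order do not remove it. For first-order schemes, the solution selected in the small-amplitude limit is the compound wave, independently of the numerical viscosity.

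Three questions remain open here. The first is to prove the barrier for strong reversals under a total variation bound alone. The second is to derive the maximum-norm bounds for particular fully discrete schemes. The third is to treat methods for which we know no entropy inequality, including the PPCT scheme [22].
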